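# Spherically Symmetric Multi-Component Dust from Big Bang to Big Crunch

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study any number $N$ of spherically symmetric dust components moving through each other, without assuming an additional symmetry. A solution with $2N$ arbitrary functions is constructed from data on the big bang singularity. These solutions are characterized by explicit inequalities on a single surface of constant radius, and they form an open set. The solutions with an additional Killing vector, known for two components from numerical examples, are described for all parameter values. Every counter-streaming solution with a space like Killing vector runs from a big bang to a big crunch and is nonlinearly stable under spherically symmetric perturbations over its whole lifetime.

PACS Numbers: 04.20.Ex, 04.20.Dw, 04.40.Nr

## 1 Introduction

The Tolman–Bondi solution (TBS) [1] is the standard model of an inhomogeneous dust universe. Its free functions are known, its singularities can be read off, and there are explicit conditions for the absence of shell crossing [2]. All this rests on an explicit integration, which is not available when two dust components penetrate each other.

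Haager [3] formulated the field equations of two-component dust, reduced them to ODEs by assuming a Killing or homothetic vector, and integrated examples numerically. He found closed universes for a space like Killing vector and static shells bounded by shell crossings for a time like one. Non-comoving dust mixtures were later studied numerically in cosmology [4, 5]. For two streams of null dust with a Killing vector there are exact solutions [6]. For collisionless matter, Rein [7] proved that small data reach a curvature singularity, and the Kantowski–Sachs case was analysed in [8]. These last results require a regular distribution function and do not cover dust. We know of no description of the singularity or of the global evolution of multi-component dust without a further symmetry.

In this paper we prove the following, for any $N$.

- Arbitrary free functions prescribed at radius zero determine a unique solution (Theorem 1).
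- A solution is of this type exactly when it satisfies the inequalities (5.1) on some surface of constant radius. No smallness of the relative velocities is needed (Theorem 2).
- The global behaviour of Haager's examples with a Killing vector holds for all parameter values (Theorems 3 and 5).
- His closed universes are stable from big bang to big crunch (Theorem 4).

The asymptotics are velocity dominated in the sense of [9]. The construction from the singularity uses the Fuchsian method [10, 11]. The idea of pairing it with a stability theorem appears, for fluids on a fixed Kasner background, in [12]. The radius is used as evolution parameter, as in [7], and our use of the radial expansions as unknowns is related to the Jacobi field argument given there.

Sections 2 and 3 introduce the one-component and the general model. Section 4 constructs the solution near the big bang, and section 5 gives the criterion. Sections 6 and 7 treat Killing and homothetic vectors.

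## 2 One component of spherically symmetric dust

As in [3] we write $G_{ab}=T_{ab}$, denote the sphere radius by $Y$, and use the mass function $M=Y(1-Y_{,a}Y^{,a})$. The TBS reads

$$ds^2=-dt^2+\frac{Y_x^2}{E^2}dx^2+Y^2d\Omega^2,\qquad Y_t^2=\frac MY+E^2-1 .\tag{2.1}$$

It depends on $M(x)$, $E(x)$ and the bang time $t_B(x)$. Since $x$ can be relabelled, two of these functions are essential. Where $t_B'\neq0$, radial lengths grow like $Y^{-1/2}$ and the density like $Y^{-3/2}$ as $Y\to0$. This is the behaviour we shall generalize.

## 3 The model

Let $ds^2=g+Y^2d\Omega^2$, with a two-dimensional metric $g$, and $T=\sum_{i=1}^N\rho_i\,u_i\otimes u_i$. Each $u_i$ is a radial geodesic unit vector field, each component is conserved, and $\rho_i\ge0$. Vectors and one-forms are identified by means of $g$.

Complete $u=u_1$ to an orthonormal frame $(u,n)$ and write

$$u_i=\cosh\chi_i\,u+\sinh\chi_i\,n,\qquad n_i=\sinh\chi_i\,u+\cosh\chi_i\,n,\qquad \chi_{ij}=\chi_i-\chi_j .$$

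The radial expansions $\theta_i$ are defined by $\nabla u_i=\theta_i\,n_i\otimes n_i$. We also put

$$U_i=u_i(Y),\quad E_i=n_i(Y),\quad U=U_1,\quad E=E_1,\quad \sigma_i=Y^2\rho_i\,n_i .$$

Then $M=Y(1+U_i^2-E_i^2)$ for each $i$. With $K$ the Gaussian curvature of $g$, the field equations are

$$\nabla\nabla Y=S:=\frac{M}{2Y^2}\,g-\frac Y2\sum_j\rho_j\,n_j\otimes n_j,\qquad K=\frac M{Y^3}-\frac12\sum_j\rho_j .\tag{3.1}$$

The geodesic, Raychaudhuri and continuity equations give

$$d\chi_i=\theta_in_i-\theta_1n,\tag{3.2}$$

$$u_i(\theta_i)=K-\theta_i^2,\qquad u_i(Y^2\rho_i)=-\theta_iY^2\rho_i .\tag{3.3}$$

The last equation says that $d\sigma_i=0$. From (3.1) we obtain

$$u_i(U_i)=-\frac M{2Y^2}-\frac Y2\sum_j\rho_j\sinh^2\chi_{ij},\qquad u_i(E_i)=-\frac Y2\sum_j\rho_j\sinh\chi_{ij}\cosh\chi_{ij},\tag{3.4}$$

$$dE=\Big(\theta_1U+\frac M{2Y^2}\Big)n-\frac1{2Y}\sum_j\cosh\chi_j\,\sigma_j,\qquad dM=\sum_jE_j\sigma_j .\tag{3.5}$$

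For the initial value problem we use the comoving chart

$$g=-(d\tau+k(x)\,dx)^2+R^2dx^2,\qquad u=\partial_\tau,\qquad n=R^{-1}(\partial_x-k\partial_\tau).$$

The unknowns are $V=(Y,U,E,R,\chi_i,\theta_i,Y^2\rho_i)$. The evolution equations are (3.3) with $K$ taken from (3.1), the equations (3.4) for $i=1$, and

$$u(Y)=U,\qquad u(R)=\theta_1R,\qquad u(\chi_i)=-\theta_i\sinh\chi_i .\tag{3.6}$$

As long as all $u_i$ are transverse to $\tau=\text{const}$, this is a diagonal system $(\partial_\tau+c_l\partial_x)V_l=F_l$.

Let $C_b^\infty$ denote the smooth functions that are bounded together with all derivatives. We use the following classical facts on diagonal systems with smooth coefficients [13].

- Data in $C_b^\infty(\mathbb R)$ with values in a compact subset of the domain of the coefficients have a unique local solution, with finite speed of propagation.
- The solution continues as long as it stays in such a subset and $V_x$ stays bounded.
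- If it exists on a compact time interval, so do the solutions for all $C^1$-close data (here including $k$), and they remain uniformly close to it.

Put $P=-Uu+En$ and define the constraint forms

$$\alpha_i=d\chi_i+\theta_1n-\theta_in_i,\qquad \Gamma=dY-P,\qquad B=\nabla P-S .$$

**Lemma 1.** *If $\alpha_i(\partial_x)$, $\Gamma(\partial_x)$ and $B(\partial_x,\cdot)$ vanish at $\tau=0$, the solution of the evolution equations solves the field equations. This holds locally in $x$ and for either sign of the $\rho_i$.*

*Proof.* The metric has $\nabla u=\theta_1n\otimes n$ and curvature $u(\theta_1)+\theta_1^2=K$. The evolution equations say that $\alpha_i$, $\Gamma$ and $B$ vanish on $u$. By Cartan's formula it suffices to show that their exterior derivatives are linear and homogeneous in the forms themselves.

From $\nabla u_i=(\theta_in_i+\alpha_i)\otimes n_i$ and (3.3) we get $d\alpha_i(u,n)=-\theta_i\alpha_i(n_i)$. Hence $\alpha_i=0$, and then $d\sigma_i=0$ and $\sigma_i\wedge\nabla n_i=0$.

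Next, $d\Gamma=-dP$ is given by the antisymmetric part of $B$. Differentiating $M=Y(1-P\cdot P)$ gives

$$dM=\sum_jE_j\sigma_j+\frac MY\,\Gamma-2YB(\cdot,P).\tag{3.7}$$

Modulo $\Gamma$ and $B$, the covariant exterior derivative of $S$, evaluated on $(u,n)$, is therefore

$$-\frac M{Y^3}(Un-Eu)+\frac12\sum_j\rho_j(U_jn_j-E_ju_j)=-K(Un-Eu).$$

Here we used that $U_jn_j-E_ju_j$ does not depend on $j$. The Ricci identity gives the same value for the covariant exterior derivative of $\nabla P$. So that of $B$ vanishes modulo $\Gamma$ and $B$. ∎

## 4 The general solution near the big bang

### 4.1 The radius as evolution parameter

Suppose that all $U_i>0$. Collapse is obtained by time reversal. We keep the comoving coordinate $x$, replace $\tau$ by $s=\sqrt Y$, and set

$$U=\frac\mu s,\quad R=\frac\beta s,\quad \sinh\chi_i=sw_i,\quad \rho_i=\frac{\nu_i}{s^3},\quad q_i:=\frac{Y\theta_i}{U_i}=-\frac12+s^2z_i ,$$

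so that $w_1=0$. The line element becomes

$$ds^2=-\frac{(2s^2\,\mathrm ds-E\beta\,dx)^2}{\mu^2}+\frac{\beta^2}{s^2}dx^2+s^4d\Omega^2 .\tag{4.1}$$

The surfaces $s=\text{const}$ need not be space like. With $\gamma_i=\sqrt{1+s^2w_i^2}$ we have

$$\mu_i:=sU_i=\gamma_i\mu+s^2w_iE,\qquad E_i=\gamma_iE+\mu w_i,\qquad M=\mu^2+s^2(1-E^2),$$

$$u_i=\frac{\mu_i}{2s^2}D_i,\qquad D_i=\partial_s+c_i\partial_x,\qquad c_i=\frac{2s^4w_i}{\beta\mu_i},\qquad a_i:=\sigma_i(\partial_x)=\frac{\beta\mu_i\nu_i}{\mu}.$$

The evolution equations for $\tilde Z=(\mu,E,\beta,w_i,\nu_i)$ become

$$\begin{aligned}
\mu\,\partial_s\mu&=s(E^2-1)-s^4\sum_j\nu_jw_j^2, &\mu\,\partial_sE&=s^2\sum_j\nu_jw_j\gamma_j,\\
\mu\,\partial_sw_i&=sw_i(w_iE_i-2\gamma_i\mu_iz_i), &\partial_s\beta&=2sz_1\beta,\\
D_i\nu_i&=-2sz_i\nu_i .
\end{aligned}\tag{4.2}$$

These are regular at $s=0$. From (3.3) and (3.4) we find $\frac s2D_iq_i=(2-q_i)(q_i+\frac12)+s^2H_i$, where

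$$\mu_i^2H_i=(1-E_i^2)\Big(1+\frac{q_i}2\Big)-\frac s2\sum_j\nu_j\big(1-q_i\sinh^2\chi_{ij}\big).$$

This gives the only singular equations,

$$sD_iz_i=2(1-q_i)z_i+2H_i .\tag{4.3}$$

All coefficients are analytic functions of $s$ and $Z=(\tilde Z,z_i)$ on the domain $s\ge0$, $\beta>0$, $\mu_i>0$.

Evaluating (3.2) and (3.5) on $\partial_x$, and using $n_i\cdot\partial_x=RU_i/U$, we obtain the constraints

$$\begin{aligned}
Q_0&:=M_x-\sum_jE_ja_j=0,\\
Q_i&:=\mu_i^2z_i+\frac{1-E_i^2}2-\frac1\beta\Big[\frac s2\sum_j\gamma_ja_j+s^3\Big(E_x+\frac{\mu}{\gamma_i}\,\partial_xw_i\Big)\Big]=0 .
\end{aligned}\tag{4.4}$$

On a line $s=\text{const}>0$ they are equivalent to the constraints of Lemma 1 with $k=-RE/U$. Indeed, this choice of $k$ gives $\Gamma(\partial_x)=0$, and the $Q_i$ express $\alpha_i(\partial_x)=0$ and $B(\partial_x,n)=0$. By (3.7) and $U\ne0$, the equation $Q_0=0$ then expresses $B(\partial_x,u)=0$.

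**Lemma 2.** *Let $Z$ solve (4.2), and let $f_i$ be the left side of (4.3) minus its right side. Then*

$$\partial_sQ_0=L_0(Q),\qquad s\,\partial_sQ_i=\mu_i^2f_i+L_i(Q).\tag{4.5}$$

*Here $L_0,\dots,L_N$ are linear forms in $Q=(Q_0,\dots,Q_N)$ whose coefficients are smooth functions of $(s,Z,Z_x)$, including at $s=0$.*

*Proof.* Only $\mu,E,w_i$ are differentiated in (4.4), and their evolution equations contain no $x$-derivatives. Eliminating $s$-derivatives therefore expresses $\partial_sQ_0$ and $s\partial_sQ_i-\mu_i^2f_i$ as smooth functions $\mathcal P_l(s,Z,Z_x)$ for $s\ge0$.

Take values $(s,Z,Z_x)$ with $s>0$ and $Q=0$. Choose functions $\beta,\nu_i,z_i$ of $x$ with these values and first derivatives, and solve (4.4) locally as a system of ODEs for $\mu,E,w_i$. By Lemma 1 a solution of the field equations passes through these data. Thus $\mathcal P_l=0$ at the given values.

For all $s\ge0$ the map $(\mu_x,z_i)\mapsto(Q_0,Q_i)$ is affine and invertible, so $Q$ can replace $(\mu_x,z_i)$ as variables. By continuity $\mathcal P_l$ vanishes at $Q=0$ also for $s=0$. Taylor's formula in $Q$ gives (4.5). ∎

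Consequently, a solution of (4.2) and (4.3) that satisfies (4.4) for one $s>0$ does so for all $s>0$. By Lemma 1 and uniqueness it solves the field equations.

Eliminating the $z_i$ from (4.2) by means of $Q_i=0$ gives a system

$$\partial_s\tilde Z=G(s,\tilde Z,\tilde Z_x)\tag{4.6}$$

with $G$ analytic, including at $s=0$.

### 4.2 Data on the singularity

We say that a solution has a *regular big bang* if $Z\in C_b^\infty([0,s_0]\times\mathbb R)$ for some $s_0>0$, with $\beta$ and all $\mu_i$ bounded away from zero. The time reverse is a *regular big crunch*. Periodicity in $x$ is allowed.

**Theorem 1.** *Let $M_0,\beta_0,E_{i0},a_{i0}\in C_b^\infty(\mathbb R)$ satisfy*

$$\inf M_0>0,\qquad\inf\beta_0>0,\qquad a_{i0}\ge0,\qquad M_0'=\sum_iE_{i0}a_{i0}.\tag{4.7}$$

*For some $s_0>0$ there is exactly one solution with a regular big bang for which $M,\beta,E_i,a_i$ take these values at $s=0$. Near $(0,x_0)$ it depends only on the free functions near $x_0$. If these are analytic at $x_0$, then $Z$ is a convergent power series in $\sqrt Y$ and $x-x_0$.*

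*Proof.* At $s=0$ we must have

$$\mu=\sqrt{M_0},\quad E=E_{10},\quad\beta=\beta_0,\quad w_i=\frac{E_{i0}-E_{10}}{\sqrt{M_0}},\quad\nu_i=\frac{a_{i0}}{\beta_0}.$$

The system (4.6) and the equations $Q_i=0$ determine recursively a formal power series for $Z$ in $s$, with coefficients in $C_b^\infty$. By (4.7), $Q_0=0$ at $s=0$. The first equation of (4.5) then gives $Q_0=0$ to all orders, and the others give $f_i=0$ to all orders.

By Borel's lemma there is a $Z^a\in C_b^\infty$ with this Taylor series. Write (4.2) and (4.3) as

$$s(\partial_s+c_l\partial_x)Z_l=F_l(s,Z).$$

Then $Z^a$ satisfies these equations up to an error that vanishes to infinite order at $s=0$, with all derivatives and uniformly in $x$.

For $\delta>0$ solve the system with $Z=Z^a$ at $s=\delta$. Put $\Delta=Z-Z^a$ and let $\|\cdot\|_m$ be the $C^m$ norm in $x$. Suppose that $\|\Delta\|_1\le\varepsilon$, where $\varepsilon$ is fixed so small that $Z$ stays in a compact subset of the domain. Differentiating $m$ times and integrating along the characteristics gives, for every $\kappa$,

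$$\|\Delta(s)\|_m\le\int_\delta^s\big(\Lambda_m\|\Delta(t)\|_m+C_{m\kappa}t^\kappa\big)\frac{dt}t .$$

The constant $\Lambda_1$ is fixed. For $m\ge2$, $\Lambda_m$ depends only on a bound for $\|\Delta\|_{m-1}$. For $\kappa>\Lambda_m$, Gronwall's inequality yields

$$\|\Delta(s)\|_m\le\frac{C_{m\kappa}}{\kappa-\Lambda_m}\,s^\kappa .$$

The case $m=1$ shows that the solution exists up to some $s_0$ independent of $\delta$. By induction on $m$, all these bounds hold uniformly in $\delta$. By the Arzelà–Ascoli theorem a subsequence converges as $\delta\to0$. The limit is a solution for which $\Delta$ and all its derivatives vanish to infinite order at $s=0$.

Then $Q$ also vanishes to infinite order, and $|s\partial_sQ|\le C|Q|$ by (4.5). Hence $Q=0$. The last equation of (4.2) preserves $\nu_i\ge0$.

Now let two solutions have the same free functions on an interval. By (4.6) they have the same Taylor series there. The supremum $d(s)$ of their difference over the domain of dependence of the interval satisfies

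$$d(s)\le\Lambda\int_0^sd(t)\,\frac{dt}t,\qquad d(s)=O(s^\kappa)\quad\text{for some }\kappa>\Lambda .$$

Thus $\sup s^{-\kappa}d\le(\Lambda/\kappa)\sup s^{-\kappa}d$, and $d=0$.

For analytic data the Cauchy–Kovalevskaya theorem solves (4.6). By Lemma 2 the result solves the whole system, so it agrees with the solution just constructed. ∎

Of the $2N+2$ functions, one is fixed by (4.7) up to a constant and one by relabelling $x$. There remain $2N$, which is four for two components. For $N=1$ we recover the TBS with $t_B'=-E\beta_0/\sqrt{M_0}$. The densities may vanish on intervals, so smooth transitions to one-component and vacuum regions are included.

Since $\partial_s\tilde Z=O(s)$ by (4.2), we obtain

$$-u_i\cdot u_j=1+\frac{(E_{i0}-E_{j0})^2}{2M_0}\,Y+O(Y^2),\qquad \rho_i=\frac{a_{i0}}{\beta_0}\,Y^{-3/2}+O(Y^{-1/2}).\tag{4.8}$$

The curvature $M/Y^3$ diverges, and the singularity is reached in finite proper time. The first formula extends the alignment of the velocities observed in [3] to inhomogeneous solutions. The second corrects the rate $\rho_i\sim Y^{-2}$ that follows from the approximation in section 5.1 of [3].

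## 5 Absence of shell crossing

**Theorem 2.** *On $Y=Y_0=s_0^2$ let data $Z\in C_b^\infty(\mathbb R)$ satisfy (4.4), $\nu_i\ge0$, $\inf\beta>0$ and $\inf\mu_i>0$. Suppose that on this surface*

$$\theta_i\le0\quad\text{for all }i,\qquad\sum_j\sup\,(Y^2\rho_j)<\frac{2\inf M}{Y_0}.\tag{5.1}$$

*Then the solution exists for all $0<Y\le Y_0$, is free of shell crossing there, and has a regular big bang. Conversely, every solution with a regular big bang satisfies (5.1), with $\sup\theta_i<0$, for all small $Y_0$.*

*Proof.* The converse follows from $q_i\to-\frac12$, $Y^2\rho_j=s\nu_j\to0$ and $M\to M_0$. For the main statement, let $(s_*,s_0]$ be the maximal interval of existence, and let $M_*>0$ be the initial infimum of $M$. The constants below do not depend on $s_*$.

*Step 1: $M\ge M_*$.* Since $\sigma_j$ vanishes on $D_j$, equation (3.5) gives, for any number $c$,

$$(\partial_s+c\,\partial_x)M=\sum_jE_ja_j\,(c-c_j).$$

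If $E_j>0>E_l$, then $U_l\sinh\chi_{jl}=E_j-E_l\cosh\chi_{jl}>0$, and therefore

$$c_j-c_l=\frac{2sU\sinh\chi_{jl}}{RU_jU_l}>0 .$$

So at each point there is a $c\in[\min c_j,\max c_j]$ that makes every term of the sum non-positive. On a strip $[s_1,s_0]\times\mathbb R$ with $s_1>s_*$ this gives $M_s\le\bar c\,|M_x|$, where $\bar c$ bounds the $|c_j|$.

The function $M+\varepsilon\big(\sqrt{1+x^2}+(\bar c+1)(s_0-s)\big)$ attains its minimum on the strip. At a minimum with $s<s_0$ we would have $|M_x|\le\varepsilon$ and $M_s\ge\varepsilon(\bar c+1)$, which is impossible. Letting $\varepsilon\to0$ proves the claim.

*Step 2: an invariant region.* As long as $\sum_j\sup Y^2\rho_j<2M_*/Y_0$, Step 1 gives

$$Y^2K=\frac MY-\frac12\sum_jY^2\rho_j>0 .$$

By the first equation of (3.3), $\theta_i$ then remains non-positive when we follow $u_i$ into the past. By the second, $Y^2\rho_i$ does not increase in that direction. By continuity the assumed inequality never fails. The last equation of (3.6) now shows that $|\chi_i|$ does not increase towards the past. Thus $q_i\le0$, and $s\nu_i$ and $\chi_i$ are bounded.

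*Step 3: bounds for $Z$.* Along $u_i$, (3.4) gives $d(U_i^2)/dY\le-M_*/Y^2$. Hence

$$\mu_i^2\ge\frac Y{Y_0}\,\mu_i^2\big|_{Y_0}+\Big(1-\frac Y{Y_0}\Big)M_* ,$$

which is bounded away from zero. The second equation of (3.4) then gives $|dE_i/dY|\le CY^{-1/2}$, so $E_i$ is bounded. The first equation of (4.2) bounds $\mu$, and then $w_i=(E_i-\gamma_iE)/\mu$ is bounded.

It follows that $|H_i|\le C(1-q_i)$. By (4.3), $|z_i|$ decreases towards the past wherever it exceeds this $C$. So $z_i$ is bounded, and (4.2) bounds $\beta$, $1/\beta$ and $\nu_i$. Therefore $(s,Z)$ stays in a compact subset of the domain.

*Step 4: derivatives.* Put $\partial=\beta^{-1}\partial_x$ and $v_i=\beta c_i=2s^4w_i/\mu_i$. Then

$$\partial D_i=D_i\partial+(\partial v_i+2sz_1)\,\partial .$$

By (4.4) and Step 3, the quantities $s^3\partial E$, $s^3\partial w_i$ and $s\,\partial\mu$ are bounded. So $\partial v_i$ is bounded, and the equations for $\partial Z$ are linear with controlled coefficients.

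Equation (4.3) has the form

$$sD_iz_i=3z_i+g_i(\tilde Z)+sG_i(s,Z)$$

with smooth $g_i$ and $G_i$. Let $A_m(s)$ and $B_m(s)$ be the sup norms of $\partial^m\tilde Z$ and $\partial^mz_i$, and assume that the lower orders are bounded. Apply $\partial^m$ and integrate along the characteristics, using the integrating factor $s^{-3}$ for $z_i$. This gives

$$A_m(s)\le C+C\int_s^{s_0}(A_m+B_m)\,dt,$$

$$B_m(s)\le C+C\int_s^{s_0}\frac{s^3}{t^4}\,(1+A_m)\,dt+C\int_s^{s_0}(A_m+B_m)\,dt .$$

Since $\int_s^{s_0}s^3t^{-4}dt\le\frac13$, the first integral in the second inequality is controlled by the first inequality. Gronwall's lemma then bounds $A_m+B_m$. By induction all $x$-derivatives of $Z$ are bounded, and $s_*=0$.

Finally, (4.6) bounds all mixed derivatives of $\tilde Z$, and $Q_i=0$ does the same for $z_i$. So $Z$ extends smoothly to $s=0$. ∎

With strict inequalities, (5.1) is an open condition on the data. So Theorem 1 parametrizes an open set of solutions.

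The surface $Y=Y_0$ may also be time like. After time reversal, Theorem 2 then describes streams falling into a black hole through a sphere outside the horizon. If they are stretched radially on entry ($\theta_i\ge0$) and obey the density bound, they reach $Y=0$ without shell crossing, whatever their relative velocities.

## 6 Solutions with an additional Killing vector

Let $\xi=\partial_y$ be a non-null radial Killing vector preserving all $u_i$ and $\rho_i>0$. We assume that no $u_i$ is parallel to $\xi$ and that not all $u_i$ are orthogonal to it. For $N=2$ this is the setting of section 5 of [3]. Write

$$ds^2=\frac{dr^2}W-W\,dy^2+Y^2d\Omega^2,$$

where $W$ and $Y$ depend on $r$. The numbers $e_i=-u_i\cdot\xi$ are constant, and

$$u_i(r)=\pm p_i,\qquad p_i=\sqrt{e_i^2-W},\qquad Y^2\rho_i=\frac{b_i}{p_i},$$

with constants $b_i>0$.

Contract (3.1) with the null geodesic fields $\partial_r\pm W^{-1}\partial_y$, take its trace, and use $K=-W''/2$. With $X=YW$ this gives the flux balance $\sum\pm b_je_j=0$ and

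$$Y''=-\frac{\Phi}{YW^2},\qquad X''=\frac\Phi X,\qquad Y'X'=1+\frac1W\sum_jb_jp_j,\tag{6.1}$$

where

$$\Phi=\sum_jb_j\,\frac{p_j^2+e_j^2}{2p_j}\ \ge\ b:=\sum_jb_j|e_j|>0 .$$

Consider a maximal solution on $(r_-,r_+)$ and fix a point $r_0$ in this interval. The function $|X|$ is convex, with $|X|''\ge b/|X|$. In a direction in which $|X|$ decreases, $X'^2-2b\ln|X|$ does not increase. Hence

$$|X|\ge X_*:=|X(r_0)|\,e^{-X'(r_0)^2/2b}>0\tag{6.2}$$

on the whole interval. Counter-streaming thus rules out a Killing horizon.

### 6.1 Space like Killing vector

**Theorem 3.** *Every maximal solution with $W<0$ expands from a regular big bang to a single maximum of $Y$ and ends in a regular big crunch.*

*Proof.* Let $r$ increase to the future, and let a dot denote differentiation by the proper time $t$, where $dt=dr/\sqrt{|W|}$. By (3.1),

$$M=Y(1+\dot Y^2),\qquad \ddot Y\le-\frac{1+\dot Y^2}{2Y}.$$

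So $Y$ is strictly concave in $t$, and $M\ge Y$ does not increase while $Y$ increases. Therefore $Y$ is bounded to the future, $\ddot Y$ is bounded above by a negative constant, and the remaining lifetime is finite.

Suppose that the final value of $Y$ were positive. By (6.2), $|W|$ would be bounded below, and $\Phi\le C\sqrt{|W|}$. Then $X''$ and $Y''$ would be bounded. If $r_+<\infty$, the solution would continue. If $r_+=\infty$, then $|W|\le Cr^2$ for large $r$, and the lifetime would be infinite. Both are contradictions, so $Y\to0$.

Now (6.2) gives $|W|\to\infty$. Hence $Y^2\rho_j\to0$ and $Y'X'\to1$. Near the end we thus have $Y'<0$ and $X'<0$, so $|W|=|X|/Y$ increases. It follows that

$$U_j=p_jY'<0,\qquad \theta_j=p_j'>0 .$$

Since $M\ge Y$, the time reverse of (5.1) holds strictly, and Theorem 2 applies. The past is treated in the same way. ∎

**Theorem 4.** *Take any solution of Theorem 3 and any of its homogeneous slices. Let $(V,k)$ be $C_b^\infty$ data as in Lemma 1, satisfying the constraints and $\rho_i\ge0$, that are sufficiently $C^1$-close to the data on this slice. Then their development is free of shell crossing, begins with a regular big bang and ends in a regular big crunch.*

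*Proof.* Choose $Y_0$ so small that the unperturbed solution satisfies (5.1) strictly on the early surface $Y=Y_0$, and its time reverse strictly on the late one. In the chart of section 3 the unperturbed solution is independent of $x$, and both surfaces lie inside a compact $\tau$-interval.

The perturbed solution exists on this interval and is uniformly close to the unperturbed one. Near the two surfaces all $|U_i|$ are bounded away from zero. So $Y=Y_0$ defines two graphs over the $x$-axis, which carry data of class $C_b^\infty$. The strict inequalities persist on them. Apply Theorem 2 to the early graph and its time reverse to the late graph. ∎

These perturbations contain the full set of $2N$ free functions. Indeed, on an expanding slice $Y=\text{const}$ one can prescribe $M,\beta,E_i,a_i$ near their constant values, subject only to $M_x=\sum E_ja_j$, and determine $z_i$ from (4.4). Periodic data give an open set of closed universes with sections $S^1\times S^2$. In them the components may cross everywhere, no additional symmetry is required, and both singularities are described by Theorem 1.

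### 6.2 Time like Killing vector

Put $e^2=\min_je_j^2$, so that $0<W<e^2$.

**Theorem 5.** *Every maximal solution with $W>0$ fills a finite shell $0<Y_-<Y<Y_+<\infty$. Both boundaries are shell-crossing singularities, at which the densities of the components with $e_j^2=e^2$ diverge like $|r-r_\pm|^{-1/2}$. The mass function is negative at the inner boundary.*

*Proof.* By (6.1), $Y'X'>1$. Orient $r$ so that both factors are positive. For $r<r_0$ we have

$$Y'\ge Y'(r_0),\qquad Y=\frac XW\ge\frac{X_*}{e^2},$$

so $r_-$ is finite and $Y_->0$.

Suppose that $r_+=\infty$. By concavity, $X\le e^2Y\le Cr$ for large $r$. Then $X''\ge b/X$ gives $X'\to\infty$, which contradicts this bound. So $r_+$ and $Y_+$ are finite, and $W\ge X_*/Y_+$.

Next, (6.1) gives

$$(Y^2W')'=\frac{2\Phi}W>0 .$$

Hence $W$ has limits at both ends. If one of them were less than $e^2$, then $\Phi$ would be bounded there and the solution would continue. So $W\to e^2$ at both ends.

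Since $Y^2W'$ increases, $W'$ is negative near $r_-$, positive near $r_+$, and bounded away from zero near both. Therefore $\Phi=O((e^2-W)^{-1/2})$ is integrable, and $Y'$ and $W'$ have finite nonzero limits. This gives the rate for $\rho_j=b_j/(Y^2p_j)$. Finally, by (6.1),

$$\frac MY=1-WY'^2=YY'W'-\frac1W\sum_jb_jp_j ,$$

which is negative at $r_-$. ∎

## 7 Solutions with an additional homothetic vector

Choose constants $E_{i0}$, $a_{i0}\ge0$ and $\bar\beta>0$ with $\sum E_{i0}a_{i0}>0$. For $x>0$ put

$$M_0=x\sum_iE_{i0}a_{i0},\qquad\beta_0=\bar\beta\sqrt x .$$

Near $x=1$ these functions extend to data satisfying (4.7): cut off the $a_{i0}$ outside a small interval and integrate for $M_0$.

The functions above are invariant under $(Y,x)\mapsto(\lambda Y,\lambda x)$ combined with the rescaling of the metric by $\lambda^{-2}$. By the local uniqueness in Theorem 1 the solution has the same invariance. It therefore extends to a wedge $0<Y<\text{const}\cdot x$ and admits the homothetic vector $Y\partial_Y+x\partial_x$. The functions $M/x$, $\beta/\sqrt x$, $E_i$ and $a_i$ are convergent power series in $\sqrt{Y/x}$, with coefficients determined recursively by (4.6).

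After rescaling $x$ there remain $2N$ parameters. For $N=2$ this proves the existence of a four-parameter family of self-similar solutions with a big bang, matching the order of the ODE system in section 6 of [3].

## 8 Conclusions

Near a regular big bang or big crunch, multi-component dust has a general solution of Tolman–Bondi type, with two free functions for each component. The inequalities (5.1) characterize this class and exclude shell crossing without any restriction on the relative velocities. Every counter-streaming solution with a space like Killing vector belongs to the class at both ends and is stable over its whole lifetime. Every static solution is a finite shell between two shell crossings, with negative mass at its inner boundary.

We have not treated a regular centre, singular points with $M_0=0$ or $\beta_0=0$, or non-spherical perturbations. The self-similar solutions were constructed only near their singularity, and their global classification remains open.
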